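\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}

\begin{document}

\title{Short proofs of anyprice share guarantees for subadditive and XOS valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study allocations of $m$ indivisible goods among agents whose entitlements may differ, with the anyprice share (APS) as the benchmark. Feige and Grinberg proved that in the bidding game a subadditive agent can secure $\frac{1}{k}$ of her APS when $m \le (k-1)^{k-1}$, and deduced the existence of $(1-o(1))\frac{\log\log m}{\log m}$-APS allocations.

We give a one page proof of this theorem, under the weaker condition $m \le k^{k-1}$. The proof cuts one cheap bundle into $k$ intervals, following the order in which its items were sold, and applies the inequality of arithmetic and geometric means once.

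We also give a short proof of their main theorem for XOS valuations, with the ratio $\frac{1}{6}$ raised to $\sqrt{5}-2 > \frac{4}{17}$.
\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible goods is to be divided among $n$ agents. Agent $i$ is described by a valuation $v_i$ and an entitlement $b_i > 0$, and the entitlements add up to~1. An allocation assigns disjoint bundles to the agents. (Leftover items may be handed out arbitrarily, as this hurts no one.) It is a $\rho$-APS allocation if each agent values her bundle at no less than $\rho$ times her anyprice share.

Feige and Grinberg~\cite{FG25} obtained the first guarantees in this setting for valuations that need not be submodular. Their central theorem concerns subadditive agents and a natural strategy for the bidding game of~\cite{BEF21}: offer the whole budget for a smallest bundle that is good enough. Their analysis attaches a ``ladder'' of set sizes to each bundle, and reduces the theorem to an inequality on sequences. That inequality takes an appendix of several pages, in which a recurrence is solved as an alternating sum over paths in a graph.

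Here we analyze the same strategy directly, without the ladder and without the recurrence. We also revisit the other main theorem of~\cite{FG25}, on XOS valuations. Both of our proofs are self-contained, and both give somewhat more than the original statements.

\subsection{Classes of valuation functions}

All valuations satisfy $v(\emptyset)=0$, and $v(S) \le v(T)$ whenever $S \subseteq T$. We need three classes, listed from the narrowest to the widest.

\begin{itemize}
\item Additive. Items have nonnegative values, and the value of a bundle is their sum. (Prices are extended to bundles in the same way.)
\item XOS. The valuation is the pointwise maximum of finitely many additive valuations.
\item Subadditive. Any two bundles satisfy $v(S \cup T) \le v(S)+v(T)$.
\end{itemize}

\subsection{Share based fairness notions}

\begin{definition}[\cite{BEF21}]
A {\em fractional $b$ partition} consists of bundles $B_1, B_2, \ldots$ with positive weights $\lambda_1, \lambda_2, \ldots$ of sum~1, such that the bundles containing any given item have total weight $b$. The {\em anyprice share} $APS(\items,v,b)$ is the maximum of $\min_j v(B_j)$ over all fractional $b$ partitions.
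\end{definition}

For each agent $i$ we fix a fractional $b_i$ partition that attains her APS, and call its members her {\em APS bundles}. When $b_i=\frac{1}{n}$, allowing only ordinary partitions into $n$ bundles gives the maximin share (MMS), which is never larger than the APS.

\subsection{Our results}

Our main contribution is a short proof of the following theorem. The bidding game is described in Section~\ref{sec:game}.

\begin{theorem}
\label{thm:subadditive}
Let $k$ be a positive integer with $m \le k^{k-1}$. In the bidding game, an agent whose valuation is subadditive can secure at least $\frac{1}{k}$ of her APS, whatever the other agents do. Hence every instance with subadditive valuations and arbitrary entitlements has a $(1-o(1))\frac{\log\log m}{\log m}$-APS allocation.
\end{theorem}

The theorem of~\cite{FG25} is this statement for $m \le (k-1)^{k-1}$. The two proofs compare as follows.

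\begin{itemize}
\item We take the strategy from~\cite{FG25}. We also keep their plan of bounding the price of an APS bundle by a sum of $k$ ratios. Their estimate of that sum, like ours, ends with the inequality of arithmetic and geometric means.
\item The new step is the choice of the sets whose sizes form the ratios. In~\cite{FG25} these are the smallest subsets holding a $\frac{1}{k}, \frac{2}{k}, \ldots, \frac{k}{k}$ fraction of the value of the bundle. We list the bundle in order of sale and use successive intervals, each beginning at the last item of the previous one. With this choice the product of the ratios telescopes, and one line takes the place of the appendix.
\end{itemize}

Our second theorem concerns XOS valuations.

\begin{theorem}
\label{thm:XOS}
Every instance with XOS valuations and arbitrary entitlements has a $(\sqrt{5}-2)$-APS allocation.
\end{theorem}

Since $\sqrt{5}-2 > \frac{4}{17} > \frac{1}{6}$, this contains two theorems of~\cite{FG25}. One gives $\frac{1}{6}$-APS for arbitrary entitlements, through an amortized analysis of a sequence of reallocations in which welfare may go down. The other gives $\frac{4}{17}$-APS for equal entitlements, through a greedy phase and a case analysis. We instead exhibit one potential function, every maximizer of which is an allocation as required. We make no claim about finding it efficiently.

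\subsection{Related work}

The APS and the bidding game are due to Babaioff, Ezra and Feige~\cite{BEF21}, who used the game to get $\frac{3}{5}$-APS for additive valuations. Ben Uziahu and Feige~\cite{BUF23} used it to get $\frac{1}{3}$-APS for submodular valuations. Besides the results quoted above, \cite{FG25} proves ex-ante guarantees, and shows that no strategy in the game beats the ratio of Theorem~\ref{thm:subadditive} by more than a factor of $1+o(1)$. We do not revisit these two results.

For subadditive valuations with equal entitlements, the MMS guarantee has been improved to $\Omega(1/\log n)$~\cite{FH25}, then to $\Omega(1/\log\log n)$~\cite{SS25,Feige25}, and recently to $\Omega(1/\log^* n)$~\cite{LS26}. These theorems do not cover arbitrary entitlements and do not provide a strategy for the game of~\cite{BEF21}, so they do not imply Theorem~\ref{thm:subadditive}. The only earlier proof of the bidding guarantee that we know of is the one in~\cite{FG25}.

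For XOS valuations with equal entitlements, Ghodsi, Hajiaghayi, Seddighin, Seddighin and Yami~\cite{GHSSY22} obtained $\frac{1}{5}$-MMS. They maximize a potential (capped welfare), and show that an unsatisfied agent could increase it by taking about half of one of her MMS bundles. This scheme is used in~\cite{AMSS23,FG25}, and we use it too. Closest to our argument is one of Li and Sun~\cite{LS26}, who obtain $\frac{1}{4}$-MMS from a potential in which an agent contributes a function of her value that vanishes below her target. Our potential also vanishes below the target. However, it is defined through prices rather than as a function of the value. As a result we do not need to begin by giving away valuable single items, a reduction that relies on equal entitlements.

For equal entitlements, ratios higher than that of Theorem~\ref{thm:XOS} are known. By a different method, \cite{LS26} reaches $\frac{5}{16}$-MMS, and it reports later work of Feige and Grinberg that gives $\frac{11}{40}$-APS for large $n$. For arbitrary entitlements and general XOS valuations, we know of no earlier improvement over $\frac{1}{6}$.

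\section{Preliminaries}

An agent whose APS is~0 is satisfied by any bundle. We scale the valuation of every other agent so that her APS equals~1. Given a target $\rho > 0$, a bundle is {\em acceptable} to such an agent if she values it at $\rho$ or more.

\subsection{The bidding game}
\label{sec:game}

We use the version of the game that is called {\em extended} in~\cite{FG25}. Agent $i$ starts with budget $b_i$. In a round, every agent names a nonnegative bid that she can afford, and a highest bidder wins, with ties resolved arbitrarily. The winner takes one or more of the available items, and pays her bid for each of them, subject to her remaining budget. Rounds continue until no item is left.

\subsection{A cheap bundle}

The only property of the APS that we use is the easy direction of its characterization by prices~\cite{BEF21}.

\begin{lemma}
\label{lem:cheap}
If $p$ assigns nonnegative prices to the items and $p(\items) \le 1-b_i$, then agent $i$ has an APS bundle $B$ with $p(B) \le b_i(1-b_i) < b_i$.
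\end{lemma}

\begin{proof}
The average price of her APS bundles is $\sum_j \lambda_j p(B_j) = b_i \cdot p(\items)$.
\end{proof}

\section{Bidding with subadditive valuations}

This section contains the proof of Theorem~\ref{thm:subadditive}. Write $v$ and $b$ for the valuation and the entitlement of the agent, and set $\rho=\frac{1}{k}$.

\medskip

\begin{proof}
{\bf The strategy.} The agent plays the {\em one-shot} strategy of~\cite{FG25}. She finds a smallest acceptable set $S$ of available items and bids $b/|S|$. If she wins, she takes $S$. Once she has won, or once no acceptable set is available, she bids~0.

Suppose that she ends up without an acceptable bundle. Stop the game at the first moment at which no acceptable set is available. Up to this moment she has lost every round. Let $p(e)$ be the price paid for item $e$, with $p(e)=0$ if $e$ is unsold. Only the other agents have paid, so $p(\items) \le 1-b$, and Lemma~\ref{lem:cheap} gives a bundle $B$ with
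\[
v(B) \ge 1 \qquad \text{and} \qquad p(B) < b.
\]

{\bf The intervals.} Number the items of $B$ as $1, \ldots, |B|$ in order of sale, breaking ties arbitrarily and placing unsold items last. Set $a_1=1$. For $j=1,\ldots,k$, let
\[
I_j = \{a_j, a_j+1, \ldots, a_{j+1}\}
\]
be the shortest acceptable interval that starts at $a_j$, and let $t_j=|I_j|$. (This defines $a_{j+1}$.) To see that $I_j$ exists, note that the items before $a_j$ are covered by the $j-1$ unacceptable sets $I_h \setminus \{a_{h+1}\}$ with $h<j$. By subadditivity, the items from $a_j$ onward have value at least $1-\frac{j-1}{k} \ge \frac{1}{k}$.

{\bf The prices.} As $I_j$ is acceptable, one of its items was sold, and hence so were the items $1,\ldots,a_j$. When any of these was sold, all of $I_j$ was available at the start of the round, so the agent bid at least $b/t_j$. Therefore
\begin{equation}
\label{eq:price}
p(e) \ge \frac{b}{t_j} \qquad \text{for } e = 1,\ldots,a_j.
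\end{equation}
Since $p(B)<b$, this forces $t_j > a_j$. In particular every $I_j$ has at least two items, so the $a_j$ are strictly increasing. Thus $a_j \ge j$ and $t_j \ge j+1$.

Now apply~(\ref{eq:price}) with $j=1$ to item~1, and with each $j \ge 2$ to the $t_{j-1}-1$ items $a_{j-1}+1,\ldots,a_j$. We get
\[
\frac{p(B)}{b} \;\ge\; \frac{1}{t_1}+\frac{t_1-1}{t_2}+\cdots+\frac{t_{k-1}-1}{t_k}.
\]
The product of these $k$ terms is
\[
\frac{1}{t_k}\prod_{j=1}^{k-1}\Bigl(1-\frac{1}{t_j}\Bigr) \;\ge\; \frac{1}{|B|}\prod_{j=1}^{k-1}\frac{j}{j+1} \;=\; \frac{1}{k|B|}.
\]
By the inequality of arithmetic and geometric means, and as $|B| \le m \le k^{k-1}$,
\begin{equation}
\label{eq:means}
\frac{p(B)}{b} \;\ge\; k\,\bigl(k|B|\bigr)^{-1/k} \;\ge\; 1.
\end{equation}
This contradicts $p(B)<b$, so the agent does get an acceptable bundle.

{\bf The allocation.} Letting all agents play this strategy produces a $\frac{1}{k}$-APS allocation. The least $k$ with $m \le k^{k-1}$ satisfies $\log m = (1+o(1))\,k\log k$, that is, $k=(1+o(1))\frac{\log m}{\log\log m}$.
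\end{proof}

\begin{remark}
Combining the first inequality of~(\ref{eq:means}) with $p(B) \le b(1-b)$, we see that the strategy succeeds whenever every APS bundle $B$ satisfies $(1-b)^k|B| < k^{k-1}$. This includes the two refinements noted in~\cite{FG25}, in which $m$ is replaced by the size of the largest APS bundle, or is allowed to be as large as $\left(\frac{k-1}{1-b}\right)^{k-1}$.
\end{remark}

\section{APS allocations for XOS valuations}

We turn to Theorem~\ref{thm:XOS}. Set $\rho=\sqrt{5}-2$, so that $1-\rho^2=4\rho$. Agents whose APS is~0 are set aside, and the others keep their entitlements.

We score a bundle by how expensive its holder can make it for others to spoil it.

\begin{definition}
A {\em pricing} of a bundle $A$ by agent $i$ is an assignment $q$ of nonnegative prices to the items of $A$, with $q(A) \le b_i$. The {\em margin} of $A$ for agent $i$ is
\[
\mu_i(A) = \max_q \; \min\{\, q(T) \;:\; T \subseteq A,\ v_i(A \setminus T) < \rho \,\},
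\]
where $q$ ranges over her pricings of $A$. A pricing that attains the maximum is {\em optimal}.
\end{definition}

The set $T=A$ always takes part in the minimum, and the maximum exists by compactness.

\begin{lemma}
\label{lem:margin}
Margins have the following properties.
\begin{enumerate}
\item An unacceptable bundle has margin~0, and an acceptable single item has margin $b_i$.
\item If $w \le v_i$ is additive and $w(A)>0$, then $\mu_i(A) \ge b_i\bigl(1-\frac{\rho}{w(A)}\bigr)$.
\item If $q$ is an optimal pricing of $A$, then $\mu_i(A \setminus S) \ge \mu_i(A)-q(A \cap S)$ for every $S \subseteq \items$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, take $T=\emptyset$ in the first case. In the second case $T$ must consist of the item, which can be priced at $b_i$.

For part~2, use the pricing $q(e) = b_i \, w(e)/w(A)$. If $v_i(A \setminus T)<\rho$, then $w(T) > w(A)-\rho$, which gives the required bound on $q(T)$.

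For part~3, price $A \setminus S$ by the restriction of $q$. If removing $T$ from $A \setminus S$ leaves an unacceptable set, then so does removing $T \cup (A \cap S)$ from $A$. Hence $q(T)+q(A \cap S) \ge \mu_i(A)$.
\end{proof}

We can now prove Theorem~\ref{thm:XOS}.

\medskip

\begin{proof}
Choose an allocation $A_1, A_2, \ldots$ that maximizes $\sum_j \mu_j(A_j)$, and suppose that $A_i$ is unacceptable to agent $i$, so that $\mu_i(A_i)=0$. Let $p$ agree with an optimal pricing of $A_j$ by agent $j$ for each $j \ne i$, and let it be~0 on all other items. Then $p(\items) \le 1-b_i$.

Consider replacing $A_i$ by an arbitrary bundle $S$, and every other $A_j$ by $A_j \setminus S$. Agent $i$ gains margin $\mu_i(S)$, and by part~3 of Lemma~\ref{lem:margin} the others together lose at most $p(S)$. Our allocation is a maximizer, so
\begin{equation}
\label{eq:stable}
\mu_i(S) \le p(S) \qquad \text{for all } S \subseteq \items.
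\end{equation}

Lemma~\ref{lem:cheap} gives a bundle $B$ with $v_i(B) \ge 1$ and $p(B)<b_i$. By~(\ref{eq:stable}) and part~1 of Lemma~\ref{lem:margin}, agent $i$ values each item of $B$ at less than $\rho$. Among the additive valuations that define $v_i$, take one that attains $v_i(B)$, and scale it down to an additive $w \le v_i$ with $w(B)=1$.

Split $B$ into two sets $X$ and $Y$ by adding its items one at a time to a set whose current $w$ value is smallest. The values $x=w(X)$ and $y=w(Y)$ satisfy $x+y=1$ and $|x-y| \le \rho$, and so $xy \ge \frac{1-\rho^2}{4}=\rho$. By~(\ref{eq:stable}) and part~2 of Lemma~\ref{lem:margin},
\[
p(B) \;\ge\; \mu_i(X)+\mu_i(Y) \;\ge\; b_i\Bigl(2-\frac{\rho}{x}-\frac{\rho}{y}\Bigr) \;=\; b_i\Bigl(2-\frac{\rho}{xy}\Bigr) \;\ge\; b_i .
\]
This contradicts $p(B)<b_i$. Hence every agent holds an acceptable bundle.
\end{proof}

\end{document}
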